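\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of a lower error bound for SDEs with Sobolev drift]
{A short proof of the lower error bound for strong approximation of SDEs
with a drift coefficient of fractional Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider approximations of a scalar SDE with additive noise at time $1$
that use $n$ values of the driving Brownian motion at fixed times. Ellinger,
M\"uller-Gronbach and Yaroslavtseva proved that for each $s\in(1/2,1)$ there
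is a bounded, integrable drift of Sobolev regularity $s$ for which every such
approximation has $L^2$-error at least $c/(\ln(n+1)\,n^{(1+s)/2})$. We give a
short proof of this theorem, valid for all $s\in(0,1)$.

The proof uses no coupling of noise, no upper error bound for a numerical
scheme and no occupation time estimate. It rests on the fact that the It\^o
integrand of a function of finitely many Brownian values is a martingale
between the observation times. With the It\^o isometry, this bounds the error
from below in terms of a single value of the Fourier transform of the drift.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $W=(W_t)_{t\in[0,1]}$ be a standard Brownian motion, let $x_0\in\R$ and
let $\mu\colon\R\to\R$ be bounded and measurable. By \cite{V80}, the stochastic
differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
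dX_t&=\mu(X_t)\,dt+dW_t,\quad t\in[0,1],\\
X_0&=x_0
\end{aligned}
\end{equation}
has a unique strong solution. We are interested in
\[
e_n(\mu)=\inf_{\substack{t_1,\dots,t_n\in[0,1]\\
g\colon\R^n\to\R\text{ measurable}}}
\EE\bigl[|X_1-g(W_{t_1},\dots,W_{t_n})|^2\bigr]^{1/2},
\]
the least $L^2$-error with which $X_1$ can be recovered from $n$ values of $W$
at fixed times. For $s\in(0,1)$, let $W^{s,2}$ be the set of measurable
functions $f\colon\R\to\R$ with
\[
\int_\R\int_\R\frac{|f(x+y)-f(x)|^2}{|y|^{1+2s}}\,dx\,dy<\infty .
\]

For drifts in this class, Dareiotis, Gerencs\'er and L\^e \cite{DGL} analysed
the equidistant Euler scheme; see also the earlier work \cite{NS}. Their result
implies the following upper bound, which we quote only for comparison.

\begin{theorem}[\cite{DGL}]\label{thm:upper}
Let $s\in(0,1)$ and let $\mu\in W^{s,2}$ be bounded. For each $\eps>0$ there is
$c\in(0,\infty)$ such that $e_n(\mu)\le c\,n^{-(1+s)/2+\eps}$ for all $n\in\N$.
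\end{theorem}

The subject of this article is the matching lower bound.

\begin{theorem}\label{thm:main}
For every $s\in(0,1)$ there is a bounded, Lebesgue integrable
$\mu\in W^{s,2}$ with the following property. For every $x_0\in\R$ there is
$c\in(0,\infty)$ such that for all $n\in\N$,
\[
e_n(\mu)\ge\frac{c}{\ln(n+1)\,n^{(1+s)/2}}.
\]
\end{theorem}

For $s\in(1/2,1)$ this is the main theorem of Ellinger, M\"uller-Gronbach and
Yaroslavtseva \cite[Theorem 2]{EMY24}. Their proof uses the coupling of noise
technique of \cite{MGY23}, in which $X$ is compared with a second solution
whose driving Brownian motion agrees with $W$ at $t_1,\dots,t_n$. To control
the distance of the two solutions they need an $L^4$-error bound for the Euler
scheme, occupation time estimates, Gaussian density bounds, several regularity
properties of the drift and a recursion over the time steps.

The same authors later treated all $s\in(0,1)$ by means of Weierstrass-type
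drifts \cite[Theorem 3]{EMY25}. That result is stronger than
Theorem~\ref{thm:main}: it holds for the $L^1$-error, has a smaller power of the
logarithm, and allows time integrals of $W$ as additional information. Its
proof again couples the noise, and it uses an error bound for a Milstein-type
scheme. Ellinger \cite{E25} introduced a local form of the coupling technique
that does without such upper bounds.

Thus the statement of Theorem~\ref{thm:main} is known, and our contribution is
the proof. We construct no second solution and analyse no numerical scheme.
From stochastic analysis we need only It\^o's formula, the It\^o isometry and
Girsanov's theorem. The Sobolev regularity of the drift plays no part in the
probabilistic estimates. We do not address the extensions in \cite{EMY25} to
the $L^1$-error or to integrals of $W$.

Section~\ref{sec:idea} outlines the argument and names its sources, and
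Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} contains
three elementary lemmas. The key lemma and the proof of
Theorem~\ref{thm:main} are in Section~\ref{sec:proof}.

\section{On the proof of Theorem~\ref{thm:main}}\label{sec:idea}

Let $\mu$ be continuous with compact support. The scale function $G$ of
\eqref{sde} is Lipschitz continuous and satisfies
\[
G(X_1)=G(x_0)+\int_0^1V_t\,dW_t,\qquad V_t=G'(X_t).
\]
A square integrable function of $W_{t_1},\dots,W_{t_n}$ is also a constant plus
a stochastic integral, and its integrand is a martingale between consecutive
observation times. By the It\^o isometry, $X_1$ can therefore be approximated
well only if $V$ is nearly a martingale over time steps of length $h\le1/(4n)$.

The failure of the martingale property of $V$ is easy to compute. Up to
$O(h)$, and up to a factor bounded away from zero, the conditional mean of
$V_{t+h}-V_t$ is $u_h(X_t)$, where $u_h$ is the change in a primitive of $\mu$
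under the heat flow run for time $h$. At frequency $\lambda=h^{-1/2}$, the
Fourier transform of $u_h$ is a constant multiple of
$\widehat\mu(\lambda)/\lambda$. This leads to
\[
\frac{|\widehat\mu(\lambda)|}{\lambda}
\le c\,\Bigl(e_n(\mu)+\frac1{\lambda^2}\Bigr),\qquad\lambda\ge2\sqrt n,
\]
see Proposition~\ref{prop:fourier}. It then suffices to exhibit
$\mu\in W^{s,2}$ with $\widehat\mu(2^j)=\pi\,2^{-sj}/j$ for all $j\in\N$.

Several ingredients are borrowed. Removing the drift by $G$ is classical
\cite{Z74}, and it is also a step in \cite{NS,EMY24,EMY25}. The lacunary series
that defines our drift is taken from \cite{EMY25}, with cosines in place of
sines and a different cutoff; it is not the drift of \cite{EMY24}. The
martingale property of the integrand is a standard consequence of the
Clark--Ocone formula and is familiar from the approximation theory of
stochastic integrals, see e.g.\ \cite{G02}. We derive it from the usual proof
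of It\^o's representation theorem, cf.\ \cite[Chapter V, \S3]{RY}. To our
knowledge, its use in place of a coupling (Lemma~\ref{lem:key}) and the
resulting Proposition~\ref{prop:fourier} are new.

\section{Notation}\label{sec:notation}

Let $(\Fc_t)_{t\in[0,1]}$ be the augmented filtration of $W$. We write
$\|Z\|_2=\EE[|Z|^2]^{1/2}$ for a random variable $Z$. For a function $f$ on
$\R$, the supremum norm and the $L^1$-norm are $\|f\|_\infty$ and
$\|f\|_{L^1}$. If $f$ is integrable, then
\[
\widehat f(\lambda)=\int_\R e^{\bi\lambda x}f(x)\,dx,\qquad\lambda\in\R,
\]
where $\bi$ is the imaginary unit. The letter $c$ denotes positive finite
constants that depend only on $\mu$ and $x_0$ and may differ between
occurrences.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:trans} and~\ref{sec:sol}, $\mu\colon\R\to\R$ is any
continuous function with compact support, and $X$ solves \eqref{sde}.

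\subsection{The transformation}\label{sec:trans}

Put
\[
M(x)=\int_0^x\mu(y)\,dy,\qquad G(x)=\int_0^xe^{-2M(y)}\,dy,\qquad
V_t=e^{-2M(X_t)}.
\]
The function $M$ is bounded and Lipschitz continuous. Hence $G$ is Lipschitz
continuous, and $V$ is bounded above and bounded away from zero by constants.
Since $G\in C^2(\R)$ and $\frac12G''+\mu G'=0$, It\^o's formula gives
\begin{equation}\label{ito}
G(X_1)=G(x_0)+\int_0^1V_t\,dW_t .
\end{equation}
For $h\in(0,1)$ define the bounded continuous function
\begin{equation}\label{uh}
u_h(x)=\EE[M(x+W_h)-M(x)]=\EE\Bigl[\int_0^{W_h}\mu(x+y)\,dy\Bigr],
\qquad x\in\R.
\end{equation}

\begin{lemma}\label{lem:taylor}
There is $c\in(0,\infty)$ such that for all $h\in(0,1)$ and $t\in[0,1-h]$,
\[
\|u_h(X_t)\|_2\le c\,\bigl(\|\EE[V_{t+h}\mid\Fc_t]-V_t\|_2+h\bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta=W_{t+h}-W_t$ and $D=M(X_{t+h})-M(X_t)$. We have
$|X_{t+h}-X_t-\Delta|\le\|\mu\|_\infty h$, so the Lipschitz continuity of $M$
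gives
\[
\bigl|D-\bigl(M(X_t+\Delta)-M(X_t)\bigr)\bigr|\le c\,h,\qquad
D^2\le c\,(\Delta^2+h).
\]
Moreover, $V_{t+h}/V_t=e^{-2D}$, and $|e^{-2D}-1+2D|\le c\,D^2$ because
$|D|\le2\|M\|_\infty$. Therefore
\[
\Bigl|\frac{V_{t+h}-V_t}{V_t}+2\bigl(M(X_t+\Delta)-M(X_t)\bigr)\Bigr|
\le c\,(\Delta^2+h).
\]
The increment $\Delta$ is independent of $\Fc_t$ and has the law of $W_h$.
Conditioning on $\Fc_t$ thus yields
\[
\Bigl|\frac{\EE[V_{t+h}\mid\Fc_t]-V_t}{V_t}+2u_h(X_t)\Bigr|\le c\,h .
\]
The claim follows since $V_t\ge e^{-2\|M\|_\infty}$.
\end{proof}

\subsection{A property of the solution}\label{sec:sol}

The next lemma bounds $u_h(X_t)$ from below.

\begin{lemma}\label{lem:freq}
There is $c\in(0,\infty)$ such that for all $t\in[1/4,3/4]$ and $\lambda\ge2$,
with $h=\lambda^{-2}$,
\[
\frac{|\widehat\mu(\lambda)|}{\lambda}\le c\,\bigl(\|u_h(X_t)\|_2+h\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{uh} and Fubini's theorem, $u_h$ is integrable and
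\[
\widehat{u_h}(\lambda)
=\widehat\mu(\lambda)\,\EE\Bigl[\int_0^{W_h}e^{-\bi\lambda y}\,dy\Bigr]
=\widehat\mu(\lambda)\,\frac{1-e^{-\lambda^2h/2}}{\bi\lambda}.
\]
As $\lambda^2h=1$, this implies
\begin{equation}\label{f1}
(1-e^{-1/2})\,\frac{|\widehat\mu(\lambda)|}{\lambda}\le\int_\R|u_h(x)|\,dx .
\end{equation}

Fix $R>1$ such that $\mu$ vanishes outside $[-R+1,R-1]$. If $|x|>R$, then the
inner integral in \eqref{uh} is zero unless $|W_h|>1$. Hence
\begin{equation}\label{f2}
\int_{|x|>R}|u_h(x)|\,dx
\le\|\mu\|_{L^1}\,\EE\bigl[|W_h|\,1_{\{|W_h|>1\}}\bigr]
\le\|\mu\|_{L^1}\,h .
\end{equation}

To treat $[-R,R]$, put
\[
Z=\exp\Bigl(-\int_0^1\mu(X_r)\,dW_r-\frac12\int_0^1\mu(X_r)^2\,dr\Bigr).
\]
Since $\mu$ is bounded, Girsanov's theorem \cite[Section 3.5]{KS} shows that
$Z\,d\PP$ is a probability measure under which $X-x_0$ is a standard Brownian
motion. Also $\EE[Z^2]\le\exp(\|\mu\|_\infty^2)$, because $Z^2$ is the product
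of a stochastic exponential of mean one and $\exp(\int_0^1\mu(X_r)^2\,dr)$. On
$[-R,R]$ the density of $x_0+W_t$ has a positive lower bound that is uniform in
$t\in[1/4,3/4]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{f3}
\int_{-R}^R|u_h(x)|\,dx\le c\,\EE\bigl[|u_h(x_0+W_t)|\bigr]
=c\,\EE\bigl[Z\,|u_h(X_t)|\bigr]\le c\,\|u_h(X_t)\|_2 .
\end{equation}
Insert \eqref{f2} and \eqref{f3} into \eqref{f1}.
\end{proof}

\subsection{The function $\mu_s$}

For $s\in(0,1)$ put $a_j=2^{-sj}/j$ and $\mu_s=\chi\,w$, where
\[
\chi(x)=\max\Bigl(0,1-\frac{|x|}{2\pi}\Bigr),\qquad
w(x)=\sum_{j=1}^\infty a_j\cos(2^jx),\qquad x\in\R.
\]
The series converges uniformly. So $\mu_s$ is continuous with compact support,
and in particular bounded and integrable.

\begin{lemma}\label{lem:mu}
We have $\widehat{\mu_s}(2^j)=\pi a_j$ for all $j\in\N$, and $\mu_s\in W^{s,2}$.
\end{lemma}

\begin{proof}
Since $\chi(x)+\chi(x-2\pi)=1$ for $x\in[0,2\pi]$, every continuous
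$2\pi$-periodic function $f$ satisfies
\begin{equation}\label{per}
\int_\R\chi(x)f(x)\,dx=\int_0^{2\pi}f(x)\,dx .
\end{equation}
The choice $f(x)=e^{\bi2^jx}w(x)$ proves the first claim.

For the second claim, write
\[
\mu_s(x+y)-\mu_s(x)
=\chi(x)\bigl(w(x+y)-w(x)\bigr)+w(x+y)\bigl(\chi(x+y)-\chi(x)\bigr).
\]
By $\chi^2\le\chi$, \eqref{per} and Parseval's identity,
\[
\int_\R\chi(x)^2\,|w(x+y)-w(x)|^2\,dx
\le4\pi\sum_{j=1}^\infty a_j^2\sin^2(2^{j-1}y).
\]
The function $|\chi(\cdot+y)-\chi|$ is at most $\min(1,|y|)$ and vanishes
outside a set of measure $8\pi$. With $a_0=1$ we conclude that
\[
\int_\R|\mu_s(x+y)-\mu_s(x)|^2\,dx
\le c\sum_{j=0}^\infty a_j^2\min(1,4^jy^2).
\]
Divide by $|y|^{1+2s}$, integrate over $y$ and substitute $z=2^jy$ in the
$j$-th term. The right-hand side becomes
\[
c\,\Bigl(\sum_{j=0}^\infty4^{sj}a_j^2\Bigr)
\int_\R\frac{\min(1,z^2)}{|z|^{1+2s}}\,dz ,
\]
which is finite because $4^{sj}a_j^2=j^{-2}$ for $j\ge1$ and $0<s<1$.
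\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The observation times enter the proof only through the following lemma.

\begin{lemma}\label{lem:key}
Let $V$ be a bounded, continuous, adapted process, let $y\in\R$ and put
$Y=y+\int_0^1V_t\,dW_t$. Let $n\in\N$, $t_1,\dots,t_n\in[0,1]$ and
$0<h\le1/(4n)$. Then every square integrable,
$\sigma(W_{t_1},\dots,W_{t_n})$-measurable random variable $F$ satisfies
\[
\inf_{t\in[1/4,3/4]}\|\EE[V_{t+h}\mid\Fc_t]-V_t\|_2\le8\,\|Y-F\|_2 .
\]
\end{lemma}

\begin{proof}
The random variables $\exp(\sum_{i=1}^n\theta_iW_{t_i})$, $\theta\in\R^n$, span
a dense subspace of $L^2(\sigma(W_{t_1},\dots,W_{t_n}))$, by the uniqueness
theorem for the Laplace transform. The asserted inequality is preserved under
$L^2$-limits of $F$, so we may assume that $F$ lies in this subspace.

The set
\[
T=[1/4,3/4]\setminus\bigcup_{i=1}^n[t_i-h,t_i]
\]
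has Lebesgue measure at least $1/2-nh\ge1/4$. We claim that there is a square
integrable, progressively measurable process $H$ such that
\begin{equation}\label{mart}
F=\EE[F]+\int_0^1H_t\,dW_t\qquad\text{and}\qquad
\EE[H_{t+h}\mid\Fc_t]=H_t\quad\text{for all }t\in T.
\end{equation}
By linearity it suffices to check this for $F=\Ec_1$, where
\[
\Ec_t=\exp\Bigl(\int_0^t\varphi(r)\,dW_r-\frac12\int_0^t\varphi(r)^2\,dr\Bigr),
\qquad\varphi=\sum_{i=1}^n\theta_i1_{[0,t_i]},
\]
since $\Ec_1$ is a positive multiple of $\exp(\sum_i\theta_iW_{t_i})$. In this
case It\^o's formula gives the representation with $H_t=\varphi(t)\Ec_t$. The
second identity in \eqref{mart} holds because $\Ec$ is a martingale and
$\varphi(t+h)=\varphi(t)$ for $t\in T$.

Put $K=V-H$. For $t\in T$, \eqref{mart} yields
\[
\|\EE[V_{t+h}\mid\Fc_t]-V_t\|_2=\|\EE[K_{t+h}\mid\Fc_t]-K_t\|_2
\le\|K_{t+h}\|_2+\|K_t\|_2 .
\]
Let $d$ be the infimum in the statement. Integrating over $T$ and using the
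Cauchy--Schwarz inequality and the It\^o isometry, we get
\[
\frac d4\le2\int_0^1\|K_t\|_2\,dt
\le2\,\Bigl\|\int_0^1K_t\,dW_t\Bigr\|_2\le2\,\|Y-F\|_2 .
\]
The last step holds because $\int_0^1K_t\,dW_t=Y-F-\EE[Y-F]$.
\end{proof}

Lemmas~\ref{lem:taylor}, \ref{lem:freq} and~\ref{lem:key} now combine into a
lower bound for a general drift.

\begin{prop}\label{prop:fourier}
Let $\mu\colon\R\to\R$ be continuous with compact support and let $x_0\in\R$.
There is $c\in(0,\infty)$ such that for all $n\in\N$ and all
$\lambda\ge2\sqrt n$,
\[
\frac{|\widehat\mu(\lambda)|}{\lambda}
\le c\,\Bigl(e_n(\mu)+\frac1{\lambda^2}\Bigr).
\]
\end{prop}

\begin{proof}
Put $h=\lambda^{-2}\le1/(4n)$ and consider an approximation
$A=g(W_{t_1},\dots,W_{t_n})$. We may assume that $A$ is square integrable, as
its error is infinite otherwise. Then $F=G(A)$ is square integrable too. We
apply in turn Lemma~\ref{lem:freq}, Lemma~\ref{lem:taylor},
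Lemma~\ref{lem:key} with $Y=G(X_1)$ (see \eqref{ito}), and the Lipschitz
continuity of $G$:
\begin{align*}
\frac{|\widehat\mu(\lambda)|}{\lambda}
&\le c\,\Bigl(\inf_{t\in[1/4,3/4]}\|u_h(X_t)\|_2+h\Bigr)\\
&\le c\,\Bigl(\inf_{t\in[1/4,3/4]}\|\EE[V_{t+h}\mid\Fc_t]-V_t\|_2+h\Bigr)\\
&\le c\,\bigl(\|G(X_1)-G(A)\|_2+h\bigr)\\
&\le c\,\bigl(\|X_1-A\|_2+h\bigr).
\end{align*}
The constants depend only on $\mu$ and $x_0$, so we may take the infimum over
$t_1,\dots,t_n$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\in(0,1)$ and $x_0\in\R$. The drift $\mu_s$ is bounded and integrable,
and it belongs to $W^{s,2}$ by Lemma~\ref{lem:mu}. By the same lemma and
Proposition~\ref{prop:fourier} with $\lambda=2^j$, there is $c_1\in(0,\infty)$
such that for all $j,n\in\N$ with $2^j\ge2\sqrt n$,
\[
e_n(\mu_s)\ge\frac{2c_1}{j\,2^{(1+s)j}}-\frac1{4^j}.
\]
Since $s<1$, there is $j_0\in\N$ such that $4^{-j}\le c_1/(j\,2^{(1+s)j})$ for
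all $j\ge j_0$. Given $n\in\N$, take $j=j_0+\lceil\log_2\sqrt n\,\rceil$. Then
\[
2\sqrt n\le2^j\le2^{j_0+1}\sqrt n\qquad\text{and}\qquad
j\le(j_0+2)\log_2(n+1),
\]
and hence
\[
e_n(\mu_s)\ge\frac{c_1}{j\,2^{(1+s)j}}
\ge\frac{c}{\ln(n+1)\,n^{(1+s)/2}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DGL}
K.~Dareiotis, M.~Gerencs\'er and K.~L\^e,
\emph{Quantifying a convergence theorem of Gy\"ongy and Krylov},
Ann. Appl. Probab. \textbf{33} (2023), 2291--2323.

\bibitem{E25}
S.~Ellinger,
\emph{The local coupling of noise technique and its application to lower error
bounds for strong approximation of SDEs with irregular coefficients},
arXiv:2505.00656 (2025).

\bibitem{EMY24}
S.~Ellinger, T.~M\"uller-Gronbach and L.~Yaroslavtseva,
\emph{On optimal error rates for strong approximation of SDEs with a drift
coefficient of fractional Sobolev regularity},
arXiv:2402.13732 (2024).

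\bibitem{EMY25}
S.~Ellinger, T.~M\"uller-Gronbach and L.~Yaroslavtseva,
\emph{Sharp lower error bounds for strong approximation of SDEs with a drift
coefficient of H\"older or Sobolev regularity using a Weierstra{\ss} scale},
arXiv:2504.20728 (2025).

\bibitem{G02}
S.~Geiss,
\emph{Quantitative approximation of certain stochastic integrals},
Stoch. Stoch. Rep. \textbf{73} (2002), 241--270.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve,
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{MGY23}
T.~M\"uller-Gronbach and L.~Yaroslavtseva,
\emph{Sharp lower error bounds for strong approximation of SDEs with
discontinuous drift coefficient by coupling of noise},
Ann. Appl. Probab. \textbf{33} (2023), no.~2; arXiv:2010.00915.

\bibitem{NS}
A.~Neuenkirch and M.~Sz\"olgyenyi,
\emph{The Euler--Maruyama scheme for SDEs with irregular drift: convergence
rates via reduction to a quadrature problem},
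IMA J. Numer. Anal. \textbf{41} (2021), 1164--1196.

\bibitem{RY}
D.~Revuz and M.~Yor,
\emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{V80}
A.~Yu. Veretennikov,
\emph{On strong solutions and explicit formulas for solutions of stochastic
integral equations},
Mat. Sb. (N.S.) \textbf{111(153)} (1980), 434--452.

\bibitem{Z74}
A.~K. Zvonkin,
\emph{A transformation of the phase space of a diffusion process that removes
the drift},
Mat. Sb. (N.S.) \textbf{93(135)} (1974), 129--149.

\end{thebibliography}

\end{document}
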